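\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\NE}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tm}{T_{\min}}

\title{Equilibrium Selection in Multi-Agent Competition:\\ The Limits of Annealed Q-learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero-sum network game can have a continuum of Nash equilibria with different payoffs. Leonardos, Piliouras and Spendlove proved that smooth Q-learning with fixed exploration rates converges in these games. They proposed selecting an equilibrium by sending the rates to zero, and left open which equilibrium results. We solve this problem. For all agent-specific schedules that are given by exp-log formulas, tend to zero and have divergent integrals, Q-learning converges from every interior point to one Nash equilibrium. We identify it by a finite procedure that alternates entropy maximization with nucleolus steps and describes every zero-temperature limit of logit equilibria in these games. The outcome undergoes a transition governed by $T_k\ln(1/T_l)$, where $T_k,T_l$ are the rates of two agents. Schedules that are merely decreasing can fail to approach the Nash set at all. For schedules that decay slowly enough, the selected equilibrium is also reached almost surely by discrete-time learners who observe only their own payoffs. Finally, we show that rank-based exploration makes such learners converge almost surely to a Myerson proper equilibrium in every weighted zero-sum polymatrix game, including games in which no limit of logit equilibria is proper.
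\end{abstract}

\section{Introduction}

The minimax theorem gives every two-agent zero-sum game a value. Such a game may have many equilibria, but they all pay the same, so a learning rule that approaches the equilibrium set has settled what the agents earn. Zero-sum polymatrix games extend much of this theory to networks: their equilibria form a polytope and can be found by linear programming \cite{Cai16}. The value does not extend. Different equilibria can divide the same surplus in entirely different ways, and convergence to the equilibrium set no longer predicts the payoffs.

Leonardos, Piliouras and Spendlove \cite{LPS} proposed exploration as a way to obtain a prediction. They proved that smooth Q-learning with fixed positive exploration rates converges to a unique quantal response equilibrium (QRE), and suggested lowering the rates to zero in order to single out a Nash equilibrium. They examined decreasing rates numerically and left the identity of the selected equilibrium open \cite[Appendix C.5]{LPS}. A central difficulty is that independent agents have no reason to lower their rates at comparable speeds. One agent's exponentially rare mistakes may then matter more than another agent's entire exploration. This leads to the question of this paper:

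\medskip
\textit{When competing agents phase out exploration, each on its own schedule, does learning settle on one equilibrium? Which one is it, and can it be made to satisfy the classical refinements?}

\paragraph{Model and Results.}
We work in arbitrary weighted zero-sum polymatrix games, without any genericity or interiority assumption. Agent $k$ has an exploration rate $T_k(t)\to0$.

Our main result, Theorem~\ref{thm:main}, covers all \emph{tame} schedules, which include everything that can be written with arithmetic operations, $\exp$ and $\ln$. If $\int^\infty T_k=\infty$ for every $k$, then Q-learning converges to a single Nash equilibrium $p^*$ that does not depend on the initial condition. No relation between the agents' schedules is required. We compute $p^*$ from the limits of $T_k/T_l$ and $T_k\ln(1/T_l)$. The agents take turns, starting with those that explore most. On its turn, a group first makes the mistakes of the earlier groups as costly as it can, up to a cap, and then maximizes its own entropy. The integral condition cannot be dropped, and tameness cannot be replaced by monotonicity (Proposition~\ref{prop:sharp}).

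We then turn to discrete time, where each agent sees only the payoff that it receives. Individual Q-learning converges almost surely to the same $p^*$ when the rates decay slowly enough (Theorem~\ref{thm:bandit}). The classification also exposes a limitation of Boltzmann exploration: the agents that explore most keep every action that occurs in some equilibrium, even a weakly dominated one. We overcome this with a rank-based choice rule, under which play converges almost surely to a single \emph{proper} equilibrium (Theorem~\ref{thm:proper}). To our knowledge, this is the first uncoupled, payoff-based rule shown to converge to a proper equilibrium, even for matrix games.

\paragraph{Other Related Works.}
Convergence at fixed rates has been extended to weighted monotone games \cite{Hus23}. Payoff-based learning in zero-sum games goes back at least to \cite{Les05}, and recent work gives finite-time bounds on the equilibrium gap \cite{Cai23,Fai24,Fie26}. These bounds do not say which equilibrium is reached. Leal \cite{Lea26} reports numerical evidence of maximum-entropy selection for a different scheme, which moves the reference policy of the regularizer.

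With one common regularization parameter, selection of the minimizer of the regularizer is the classical Tikhonov principle; see \cite{Com08} for monotone flows and \cite{Tat19} for payoff-based learning. In \cite{Com08}, a decreasing nonintegrable parameter suffices. Proposition~\ref{prop:sharp} shows that the analogue fails for Q-learning with several parameters. Agent-specific parameters are allowed in \cite{Kan12}, subject to coordination between the agents, and hierarchies of convex objectives are studied in \cite{Cab05}. The closest predecessor of our classification is due to Cominetti and San Mart\'in \cite{Com94}. They showed that the exponential penalty path of a linear program converges to a lexicographic centroid and that its dual converges to a maximum-entropy solution. These correspond to the two extremes of our transition in the two-agent case.

We borrow the idea of tracking a path of finite length from \cite{Att96}, and the use of o-minimality to control such a path from \cite{Gra02}. Bernasconi, Marchesi and Trov\`o \cite{Ber22} obtained last-iterate convergence to extensive-form perfect equilibria of two-agent zero-sum games, using exact gradients. Theorem~\ref{thm:proper} uses their idea of removing regularization faster than trembles, together with the permutation perturbations of Kohlberg and Mertens \cite{Koh86}.

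\section{Game-Theoretic Preliminaries}\label{sec:prelim}

A \emph{polymatrix game} $\Gamma$ has a finite set $V$ of agents, joined by the edges of a graph. Agent $k$ has a finite action set $S_k$ and a simplex $\Delta_k$ of mixed strategies. We take the $S_k$ to be disjoint, so that a profile $x=(x_k)_{k\in V}\in\Delta=\prod_k\Delta_k$ has one coordinate $x_i$ for each action $i$. The letters $k,l$ index agents and $i,j$ index actions. Agent $k$ has reward vector $r_k(x)=\sum_l A_{kl}x_l$, where the sum runs over its neighbors, and payoff $u_k(x)=x_k\cdot r_k(x)$. We write $H$ for Shannon entropy and $\|\cdot\|$ for the Euclidean norm.

\paragraph{Weighted Zero-Sum Polymatrix Games.}
Throughout, we assume that there are weights $w_k>0$ with $\sum_kw_ku_k(x)=0$ for all $x\in\Delta$. We put $w_i=w_k$ for $i\in S_k$, and define
\[
\ip{y}{z}=\sum\nolimits_kw_k\,y_k\cdot z_k,\qquad D(p\|x)=\sum\nolimits_kw_k\KL(p_k\|x_k).
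\]

\paragraph{Nash Equilibrium.}
The \emph{gap} of action $i\in S_k$ at $x$ is
\[
g_i(x)=\max_{j\in S_k}r_j(x)-r_i(x)\ge0.
\]
The set $\NE$ of Nash equilibria consists of the profiles $p$ with $p_ig_i(p)=0$ for all $i$. An action is \emph{essential} if it is used in some equilibrium. The following facts are standard (cf.\ \cite{Cai16,LPS}); Appendix~\ref{app:prelim} has a short proof.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*),nosep]
\item For all $x,x'\in\Delta$, we have $\ip{x-x'}{r(x)-r(x')}=0$. If $d$ and $e$ are differences of points of $\Delta$, then $\ip{d}{r(e)}=-\ip{e}{r(d)}$.
\item If $p,p'\in\NE$, then $p_ig_i(p')=0$ for all $i$. The set $\NE$ is a polytope on which every $g_i$ is affine.
\end{enumerate}
\end{lemma}

\paragraph{Proper Equilibrium.}
A fully mixed profile $x$ is \emph{$\rho$-proper} if $r_i(x)<r_j(x)$ implies $x_i\le\rho x_j$ for any two actions $i,j$ of the same agent. A \emph{proper equilibrium} is a limit of $\rho$-proper profiles with $\rho\to0$ \cite{Mye78}. Proper equilibria are trembling-hand perfect, and hence use no weakly dominated action.

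\section{Joint-learning Model: Annealed Q-learning}

\paragraph{Q-learning.}
We use the dynamics of \cite{LPS} with continuous, positive, time-dependent exploration rates:
\begin{equation}\label{eq:dyn}
\dot x_i=x_i\big[r_i(x)-x_k\cdot r_k(x)-T_k(t)\,(\ln x_i-x_k\cdot\ln x_k)\big],\qquad i\in S_k .
\end{equation}
Equivalently, $x_i\propto e^{y_i}$ with $\dot y_k=r_k(x)-T_k(t)y_k$. Thus interior solutions exist for all time and remain interior. For any fixed $p\in\Delta$, differentiation gives
\begin{equation}\label{eq:kl}
\frac{d}{dt}D(p\|x)=\sum\nolimits_kw_k(x_k-p_k)\cdot\big(r_k(x)-T_k\ln x_k\big).
\end{equation}

\paragraph{Quantal Response Equilibria.}
For each vector $T$ of positive rates, there is exactly one profile $q=q(T)$ with $q_i\propto\exp(r_i(q)/T_k)$ for all $k$ and $i\in S_k$ \cite[Theorem 4.1]{LPS}. This is the (logit) QRE \cite{Mck95}. Let $\Tm=\min_kT_k$. By Lemma~\ref{lem:basic}(a), the right side of \eqref{eq:kl} at $p=q(T)$ equals
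\begin{equation}\label{eq:diss}
-\sum\nolimits_kw_kT_k\big[\KL(q_k\|x_k)+\KL(x_k\|q_k)\big]\le-\Tm D(q\|x).
\end{equation}
This is the Lyapunov identity of \cite{LPS}.

\paragraph{Exploration Schedules.}
A schedule $T(t)$ is \emph{tame} if, for large $t$, it is definable with parameters in the real exponential field $\R_{\exp}=(\R,+,\cdot,<,\exp)$. This includes every formula built from $t$ and real constants by arithmetic operations, $\exp$, $\ln$, $\max$ and $\min$. Examples are $t^{-\beta}$, $\kappa/\ln t$ and $1/(t\ln t)$. The structure $\R_{\exp}$ is o-minimal \cite{Wil96}. We need only the following consequence \cite[Chapters 3 and 7]{Dri98}:
\begin{equation}\label{eq:omin}
\text{\emph{every definable function $(t_0,\infty)\to\R$ is eventually $C^1$ and monotone.}}
\end{equation}

\paragraph{Payoff-based Q-learning.}
Given a vector $Q\in\R^{S_k}$, a rate $T>0$ and a number $\rho\in[0,1/2]$, define a mixed strategy $L_{T,\rho}(Q)$ as follows. Order the actions by sampling them without replacement, with weights $e^{Q_i/T}$. Then play the action in position $h$ with probability
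\[
\pi_h(\rho)=\rho^{h-1}\big/\big(1+\rho+\dots+\rho^{|S_k|-1}\big).
\]
For $\rho=0$, the first action is played, which is the usual Boltzmann rule. For $\rho>0$, we speak of \emph{ranked exploration}.

In round $t=1,2,\dots$, agent $k$ forms
\[
x_k(t)=L_{T_k(t),\rho(t)}(Q_k(t)),\qquad \tilde x_k(t)=(1-t^{-1/5})\,x_k(t)+t^{-1/5}\,\mathrm{unif}(S_k).
\]
The agents independently draw their actions from the $\tilde x_k(t)$. If agent $k$ plays $i$ and receives payoff $R_k(t)$, it updates only that entry:
\begin{equation}\label{eq:alg}
Q_i(t+1)=Q_i(t)+\frac{\lambda_k\,t^{-3/5}}{\tilde x_i(t)}\big(R_k(t)-Q_i(t)\big).
\end{equation}
The constants $\lambda_k\in(0,1]$ and the initial values $Q(1)$ are arbitrary. For $\rho=0$, this is the individual Q-learning of Leslie and Collins \cite{Les05}, with a vanishing uniform component. No agent needs to know the payoffs, the weights, the graph or the actions of the others.

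\section{Selection by Q-learning in Weighted Zero-sum Polymatrix Games}\label{sec:main}

The selected equilibrium depends on the schedule only through finitely many numbers.

\begin{definition}[Exploration profile]
A curve or sequence $T(t)\to0$ is \emph{regular} if $T_k/T_l$ and $T_k\ln(1/T_l)$ have limits in $[0,\infty]$ for all $k,l$. Group together the agents whose rates have a finite nonzero limiting ratio. List the groups $V_1,\dots,V_m$ so that $\tau_a=\max_{k\in V_a}T_k$ satisfies $\tau_{a+1}=o(\tau_a)$. The \emph{profile} of $T$ consists of this list and the numbers
\[
\theta_k=\lim\frac{T_k}{\tau_a}\in(0,1]\quad(k\in V_a),\qquad c_{ab}=\lim\tau_a\ln\frac1{\tau_b}\in[0,\infty]\quad(a<b).
\]
\end{definition}

By \eqref{eq:omin}, every tame schedule that tends to zero is regular. Every sequence that tends to zero has a regular subsequence. Recall that the \emph{leximin} order compares two vectors by sorting each increasingly and then comparing them lexicographically.

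\begin{definition}[Selection procedure]
Start with $P=\NE$. For $b=1,\dots,m$, do the following.
\begin{itemize}[nosep]
\item \emph{Gap steps.} For $a=1,\dots,b-1$, in this order, keep only those $p\in P$ that maximize, in the leximin order, the vector
\[
f^{ab}(p)=\big(\min\{g_i(p)/\theta_k,\ c_{ab}\}\big)_{k\in V_a,\ i\in S_k}.
\]
\item \emph{Entropy step.} Keep only those $p\in P$ that maximize $\sum_{k\in V_b}w_k\theta_kH(p_k)$.
\end{itemize}
\end{definition}

Each step leaves a nonempty compact set. A gap step computes a weighted nucleolus truncated at $c_{ab}$, and does nothing if $c_{ab}=0$.

\paragraph{Main Result.}

\begin{theorem}[Equilibrium selection]\label{thm:main}
Let $\Gamma$ be a weighted zero-sum polymatrix game.
\begin{enumerate}[label=(\roman*),nosep]
\item If $T(t)\to0$ is regular, then the selection procedure for its profile ends with a single equilibrium $p^*$, and $q(T(t))\to p^*$. In particular, every limit of QRE with all rates tending to zero is of this form.
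\item If $T(t)\to0$ is tame and $\int_0^\infty T_k(t)\,dt=\infty$ for every $k$, then every interior solution of \eqref{eq:dyn} converges to $p^*$.
\end{enumerate}
\end{theorem}

\begin{proof}[Sketch of Proof]
The two forces that move a QRE along $\NE$ are the agents' entropies and the exploitation of mistakes. They balance exactly.

\begin{lemma}\label{lem:balance}
For all $p,p'\in\NE$ and all positive $T$, the QRE $q=q(T)$ satisfies
\[
\sum\nolimits_kw_kT_k\,(p'_k-p_k)\cdot\ln q_k+\sum\nolimits_iw_iq_i\big(g_i(p)-g_i(p')\big)=0.
\]
\end{lemma}

We apply this with $p$ a limit point of $q(T(t))$ and $p'=p^*$. The entropy terms have scale $T_k$, and the mistake terms have scale $e^{-(g_i(p)+o(1))/T_k}$. The first step of the procedure that distinguishes $p$ from $p^*$ yields a negative contribution that outweighs all positive terms. Hence there is no such step, which proves (i). Part (ii) then follows from a tracking estimate.

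\begin{lemma}\label{lem:track}
If $T$ is tame and $\int_0^\infty\Tm=\infty$, then $D\big(q(T(t))\|x(t)\big)\to0$ for every interior solution of \eqref{eq:dyn}.
\end{lemma}

Here the obstacle is that $\ln x_i$ may be unbounded. Tameness makes each $q_i(T(t))$ eventually monotone. Decreasing coordinates then contribute with a favorable sign, and increasing ones stay away from zero. Full proofs are in Appendix~\ref{app:main}.
\end{proof}

\paragraph{Sharpness.}
One might expect any slowly decreasing schedule to work. This is false, even if the rates are comparable and the agents wait a long time before each change.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[label=(\alph*),nosep]
\item If $\int_0^\infty T_k<\infty$ for some $k$, there is a game in which the limit of \eqref{eq:dyn} depends on the initial condition.
\item There is a pairwise zero-sum game on a path of four agents, with two actions each, that has the following property. For every $\varepsilon>0$, there are smooth nonincreasing rates $T_k\to0$ with
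\[
\int_0^\infty T_k=\infty,\qquad T_k\le2T_l,\qquad|\dot T_k|\le\varepsilon T_k^2\qquad\text{for all }k,l,
\]
such that every interior solution of \eqref{eq:dyn} has $\limsup_{t\to\infty}\operatorname{dist}(x(t),\NE)>0$.
\end{enumerate}
\end{proposition}

In (b), an action that has long been suboptimal becomes so improbable that it cannot return in time when it is needed again. Meanwhile, the other agents drift out of $\NE$.

\paragraph{Payoff-based Learning.}
The same selection occurs when agents observe only their realized payoffs.

\begin{theorem}[Selection from payoff feedback]\label{thm:bandit}
Let $\rho\equiv0$. Suppose that, for some $\beta\in[0,1/5)$ and $K\ge1$, and for all $k$ and $t$,
\begin{equation}\label{eq:sched}
K^{-1}t^{-\beta}\le T_k(t)\le K,\qquad|\ln T_k(t+1)-\ln T_k(t)|\le K/t .
\end{equation}
Then \eqref{eq:alg} satisfies $\|x(t)-q(T(t))\|^2=O(t^{\beta-1/5}\ln t)$ almost surely. If $T(t)\to0$ is regular, then $x(t)$ and $\tilde x(t)$ converge almost surely to $p^*$.
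\end{theorem}

\paragraph{Equilibrium Selection.}
Two general consequences can be read off from the procedure.

\begin{corollary}\label{cor:general}
Let $T(t)\to0$ be regular.
\begin{enumerate}[label=(\alph*),nosep]
\item If $(\max_kT_k)\ln(1/\Tm)\to0$, as holds for all power laws, then $p^*$ maximizes the weighted entropies of $V_1,\dots,V_m$ lexicographically over $\NE$.
\item In all cases, the agents in $V_1$ use each of their essential actions with positive probability at $p^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), every $c_{ab}$ is zero. For (b), the first step maximizes the entropy of $V_1$ over the convex set $\NE$. If an essential action of $V_1$ had probability zero, moving toward an equilibrium that uses it would increase this entropy with infinite slope.
\end{proof}

Consequently, if every agent has a weakly dominated essential action, no zero-temperature limit of QRE is perfect. Ranked exploration removes this obstruction.

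\begin{theorem}[Learning a proper equilibrium]\label{thm:proper}
Let $\rho(t)=1/\ln(t+8)$ and $T_k(t)=\kappa_kt^{-\beta_k}$, with arbitrary $\kappa_k>0$ and $\beta_k\in(0,1/5)$. Every weighted zero-sum polymatrix game has a proper equilibrium $p^\circ$, depending only on the game and these schedules, such that \eqref{eq:alg} satisfies $x(t)\to p^\circ$ and $\tilde x(t)\to p^\circ$ almost surely.
\end{theorem}

Theorems~\ref{thm:bandit} and~\ref{thm:proper} are proved together in Appendix~\ref{app:bandit}.

\section{Examples: Equilibrium Selection in Competitive Games}

\paragraph{Two-agent Zero-Sum Games.}
Let agent 1 have payoff $p_1\cdot Ap_2$, and let $v$ be the value. The set $\NE$ is the product of the two sets of optimal strategies, and on it the gaps of agent 1 are $v-(Ap_2)_i$. Take a regular schedule with $T_2=o(T_1)$, and put $c=\lim T_1\ln(1/T_2)$.

By Theorem~\ref{thm:main}, agent 1 selects its maximum-entropy optimal strategy. Agent 2 selects the maximum-entropy point among its optimal strategies that maximize $(\min\{v-(Ap_2)_i,c\})_i$ in the leximin order. For $c=0$, this is its maximum-entropy optimal strategy. For $c\ge\max A-\min A$, the truncation is inactive, so agent 2 lexicographically minimizes the decreasingly sorted vector $Ap_2$. The strategies with this property are exactly those used in proper equilibria \cite{Pot92}. Thus, ordinary Q-learning finds a proper strategy for agent 2, provided that its opponent cools slowly enough.

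\paragraph{Setup:}
Each agent has actions $R,D,S$. Action $R$ wins one unit from $S$, and every other pair is a draw. A strategy is optimal exactly when it avoids $S$. Action $D$ is essential but weakly dominated by $R$, so $(R,R)$ is the only proper equilibrium. For large $t$, let $T_1=\kappa/\ln t$ and $T_2=t^{-\beta}$, so that $c=\kappa\beta$.

\paragraph{Results:}
The only gap of agent 1 that varies on $\NE$ is that of $S$, which equals the probability that agent 2 plays $R$. Hence
\[
p_1^*=\big(\tfrac12,\tfrac12,0\big),\qquad p_2^*=(s,1-s,0),\qquad s=\min\{1,\max\{\tfrac12,\kappa\beta\}\}.
\]
There are two transitions, at $\kappa\beta=1/2$ and $\kappa\beta=1$. By Corollary~\ref{cor:general}(b), no limit of QRE equals $(R,R)$. Ranked exploration converges to it.

\paragraph{Network Zero-Sum Games.}
We next resolve the selection problem in the match-mismatch game on which \cite{LPS} posed it.

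\paragraph{Setup:}
Agents $1,\dots,n$ lie on a path, with $n\ge3$ odd. Each chooses $\pm1$. If $z_k$ is the mean action of agent $k$, then $u_k=z_k(z_{k+1}-z_{k-1})$. Two dummy agents, whose rates play no role, fix $z_0=1$ and $z_{n+1}=-1$. The equilibria are the profiles with
\[
z_k=-1\ \text{ for odd }k,\qquad 1\ge z_2\ge z_4\ge\dots\ge z_{n-1}\ge-1.
\]
Indeed, these profiles are equilibria. One with strict inequalities makes $+1$ suboptimal for every odd agent, so Lemma~\ref{lem:basic}(b) shows that there are no others. At equilibrium, odd agent $k$ earns $u_k=z_{k-1}-z_{k+1}$, and its unused action has gap $2u_k$. The equilibria therefore correspond to all divisions of a surplus of $2$ among the odd agents.

\paragraph{Results:}
Under any power-law schedules covered by Theorem~\ref{thm:main}, every even agent selects $z_k=0$. This explains the equal split observed numerically in \cite{LPS} for $n=3$. For larger $n$, the split is far from equal: agents $1$ and $n$ receive $1$ each, and all other odd agents receive nothing.

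Now let $T_k=\kappa_k/\ln t$ for odd $k$, and $T_k=t^{-\beta}$ for even $k$, with $0<\beta\le1$. The gap step maximizes $(\min\{2u_k/\kappa_k,\beta\})_{k\text{ odd}}$ in the leximin order. If $\beta\sum_{l\text{ odd}}\kappa_l\ge4$, its unique solution is
\[
u_k=\frac{2\kappa_k}{\sum_{l\text{ odd}}\kappa_l}\qquad(k\text{ odd}).
\]
In this regime, \emph{each odd agent's share of the surplus is proportional to its exploration rate}. In particular, every division with positive shares is selected by some schedule.

\section{Conclusions}

Vanishing exploration gives zero-sum networks a definite outcome, and we have determined it for all tame schedules with divergent integrals. The outcome is the maximum-entropy equilibrium when the weighted rates $w_kT_k$ are asymptotically equal. In general it depends on who explores most and on whether the others cool fast enough to exploit that agent's mistakes. With ranked exploration, payoff observations alone suffice to learn a proper equilibrium.

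Our selection results are asymptotic. We give no rate of convergence to $p^*$ or $p^\circ$, and we do not claim that the exponent $1/5$ is optimal. The corresponding classification for Markov games is a natural next problem.

\appendix

\section{Omitted Proofs: Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Put $d=x-x'$. The polynomial $s\mapsto\ip{x'+sd}{r(x'+sd)}$ vanishes on $[0,1]$, so its quadratic coefficient $\ip{d}{r(d)}$ is zero. Every vector tangent to $\Delta$ is a multiple of such a difference. Polarization gives the second claim.

(b) The vectors $r_k(x)$ and $-g_k(x)$ differ by a constant vector. For $p,p'\in\NE$, part (a) therefore gives
\[
0=-\ip{p-p'}{g(p)-g(p')}=\ip{p}{g(p')}+\ip{p'}{g(p)}.
\]
All summands are nonnegative, so all vanish. Hence $p\in\Delta$ is an equilibrium exactly when it is supported on essential actions and every essential action is a best response to it. These conditions are linear. On $\NE$, we have $g_i=r_j-r_i$ for any essential action $j$ of the same agent.
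\end{proof}

\section{Omitted Proofs: Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Let $d=p'-p$. Since $T_k\ln q_k-r_k(q)$ is a constant vector, the first sum in the lemma equals $\ip{d}{r(q)}$. By Lemma~\ref{lem:basic}(b), $\ip{d}{r(p)}=-\ip{d}{g(p)}=0$. Using both parts of Lemma~\ref{lem:basic}, we get
\[
\ip{d}{r(q)}=\ip{d}{r(q-p)}=-\ip{q-p}{r(d)}=\ip{q-p}{g(p')-g(p)}=\ip{q}{g(p')-g(p)}.\qedhere
\]
\end{proof}

We also need a form of the usual optimality criterion for a nucleolus.

\begin{lemma}\label{lem:lex}
Let $u\ne v$ be real vectors, with $u$ at least as large as $v$ in the leximin order. Then $\mu=\min\{v_i:v_i<u_i\}$ is finite, and $v_j>u_j$ implies $v_j>\mu$.
\end{lemma}

\begin{proof}
Take $\min\emptyset=\infty$. For every $i$, we have $\min\{v_i,\mu\}\ge\min\{u_i,\mu\}$. Suppose that $u_j<\min\{v_j,\mu\}$ for some $j$. Then the sorted truncation of $v$ dominates that of $u$ entry by entry, and the two differ. At the first difference, the entry of $u$ is below $\mu$, so all earlier entries are untruncated and equal. Thus $v$ is strictly larger than $u$ in the leximin order, a contradiction. Hence $v_j>u_j$ implies $u_j\ge\mu$. Since $u\ne v$, this also excludes $\mu=\infty$.
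\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $p^*$ be any point that survives the procedure, and let $p$ be any limit point of $q=q(T(t))$. It suffices to show that $p=p^*$. Pass to a sequence along which $q\to p$. For $i\in S_k$, the QRE equation gives $0\le\ln(1/q_i)-g_i(q)/T_k\le\ln|S_k|$. Therefore
\begin{equation}\label{eq:scale}
\tau_a\ln(1/q_i)\to g_i(p)/\theta_k\qquad(k\in V_a,\ i\in S_k).
\end{equation}
In particular, $g_i(p)>0$ forces $p_i=0$, so $p\in\NE$. Lemma~\ref{lem:balance} gives
\begin{equation}\label{eq:sum}
\sum\nolimits_ke_k+\sum\nolimits_i\gamma_i=0,\qquad e_k=w_kT_k(p_k^*-p_k)\cdot\ln q_k,\quad\gamma_i=w_iq_i\big(g_i(p)-g_i(p^*)\big).
\end{equation}

We record two bounds. First, $e_k\le CT_k$ for a constant $C$. Indeed, coordinates with $p^*_i\ge p_i$ contribute nonpositively, and for the others $p_i>0$, so $\ln q_i$ is bounded. Second, $\gamma_j>0$ only if $g_j(p)>g_j(p^*)$. Call such an action $j$ \emph{adverse}. It satisfies $g_j(p)>0$ and $\gamma_j=O(q_j)$.

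Define the \emph{data} of a point at gap step $(a,b)$ to be its vector $f^{ab}$, and at entropy step $b$ to be its strategies for the agents in $V_b$. Suppose that $p\ne p^*$, and consider the first step at which their data differ. Survival in the earlier steps depends only on the data. Thus both points are in $P$ when this step begins, and $p^*$ is optimal for it. We show that the sum in \eqref{eq:sum} is eventually negative.

\medskip\noindent\emph{Case 1: the step is entropy step $b$.}
We have $e_k=0$ in all groups before $V_b$, and $e_k\le o(\tau_b)$ in all groups after it. For $k\in V_b$,
\[
(p_k^*-p_k)\cdot\ln q_k\ \to\ H(p_k)-H(p_k^*)-\KL(p_k^*\|p_k)\in[-\infty,\infty).
\]
Since $p^*$ maximizes $\sum_{k\in V_b}w_k\theta_kH$ and differs from $p$ on $V_b$, there is $\eta>0$ such that eventually $\sum_{k\in V_b}e_k\le-\eta\tau_b$.

Now let $j\in S_k$ be adverse, with $k\in V_a$. If $a\ge b$, then $q_j=o(\tau_b)$ by \eqref{eq:scale}. If $a<b$, then $f^{ab}_j(p)=f^{ab}_j(p^*)$ although $g_j(p)>g_j(p^*)$. This forces $g_j(p)/\theta_k>c_{ab}$. By \eqref{eq:scale} and the definition of $c_{ab}$, the quantity $\tau_a\ln(\tau_b/q_j)$ has a positive limit, so again $q_j=o(\tau_b)$. The sum in \eqref{eq:sum} is therefore at most $-\eta\tau_b+o(\tau_b)$.

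\medskip\noindent\emph{Case 2: the step is gap step $(a,b)$.}
Apply Lemma~\ref{lem:lex} to $u=f^{ab}(p^*)$ and $v=f^{ab}(p)$, and let $i\in S_k$ attain $\mu$. Then $0\le\mu=v_i<u_i\le c_{ab}$. Hence $g_i(p)/\theta_k=\mu$ and $g_i(p)<g_i(p^*)$, and \eqref{eq:scale} gives
\[
\gamma_i=-\exp\big(-(\mu+o(1))/\tau_a\big).
\]
It remains to show that every positive term in \eqref{eq:sum} is eventually at most $\exp(-(\mu+\eta)/\tau_a)$, for some $\eta>0$.

The entropy terms vanish in the groups before $V_b$. The others are at most $C\tau_b$, and $\tau_a\ln(1/\tau_b)\to c_{ab}>\mu$. For an adverse action $j\in S_l$ with $l\in V_{a'}$, there are three possibilities.
\begin{itemize}[nosep]
\item If $a'>a$, then $\tau_a\ln(1/q_j)\to\infty$ by \eqref{eq:scale}.
\item If $a'=a$, then either $v_j>u_j$ or $v_j=u_j=c_{ab}$. In both cases $g_j(p)/\theta_l\ge v_j>\mu$, and \eqref{eq:scale} applies.
\item The case $a'<a$ cannot occur. Indeed, $c_{ab}>0$ and $\tau_{a'}/\tau_a\to\infty$ imply $c_{a'b}=\infty$. Agreement at the earlier step $(a',b)$ then gives $g_j(p)=g_j(p^*)$.
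\end{itemize}
Both cases contradict \eqref{eq:sum}, so $p=p^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
The QRE is the unique solution of a system of equations in the language of $\R_{\exp}$. Thus $q(t)=q(T(t))$ is definable for large $t$. By \eqref{eq:omin}, all the functions $q_i$ and $q_i\ln q_i$ are $C^1$ and monotone on some interval $[t_1,\infty)$. They are bounded, so their derivatives are integrable there. Put $\Phi(t)=D(q(t)\|x(t))$. By \eqref{eq:kl} and \eqref{eq:diss},
\[
\dot\Phi\le-\Tm\Phi+\sum\nolimits_iw_i\frac{d}{dt}(q_i\ln q_i)+\sum\nolimits_iw_i\dot q_i\ln(1/x_i).
\]
If $q_i$ is nonincreasing, its term in the last sum is nonpositive. Otherwise $q_i\ge q_i(t_1)>0$, and
\[
w_iq_i\ln(1/x_i)\le\sum\nolimits_jw_jq_j\ln(1/x_j)=\Phi+\sum\nolimits_kw_kH(q_k)\le\Phi+C .
\]
It follows that $\dot\Phi\le-\Tm\Phi+\nu(t)(1+\Phi)$ for an integrable function $\nu\ge0$. Hence $\ln(1+\Phi)$ is bounded. With $M=\sup_{t\ge t_1}(1+\Phi)$, we obtain
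\[
\Phi(t)\le\Phi(s)\exp\Big(-\int_s^t\Tm\Big)+M\int_s^\infty\nu\qquad(t\ge s\ge t_1).
\]
Let $t\to\infty$ and then $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The schedule is regular, so the rate of any agent in $V_m$ is $O(\Tm)$. Hence $\int_0^\infty\Tm=\infty$. Lemma~\ref{lem:track} and Pinsker's inequality give $x(t)-q(T(t))\to0$, and part (i) applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

Give each agent two actions. Let $s_k$ be the probability of agent $k$'s first action, and put $z_k=\ln(s_k/(1-s_k))$. For (a), take all payoffs equal to zero. Then $z_k(t)=z_k(0)\exp(-\int_0^tT_k)$, whose limit depends on $z_k(0)$.

\paragraph{The game for (b).}
Agent 1 pays $(s_2-\frac12)(s_1-\frac14)$ to agent 2 and $s_4(s_1-\frac14)$ to agent 4. Agent 3 pays $(s_2-\frac12)(s_3-\frac14)$ to agent 2. The dynamics are
\begin{align*}
\dot z_1&=\tfrac12-s_2-s_4-T_1z_1,&\dot z_2&=s_1+s_3-\tfrac12-T_2z_2,\\
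\dot z_3&=\tfrac12-s_2-T_3z_3,&\dot z_4&=s_1-\tfrac14-T_4z_4 .
\end{align*}
The profile $\bar p=(\frac18,\frac12,\frac38,0)$ is an equilibrium at which the first action of agent 4 has positive gap. Lemma~\ref{lem:basic}(b) then gives
\[
\NE=\{(s,\tfrac12,\tfrac12-s,0):0\le s\le\tfrac14\}.
\]

\paragraph{The schedule.}
For $n=1,2,\dots$, put $\delta=4^{-n}$. Block $n$ contains two stages, each of length $n/\delta$, with rates
\[
\text{stage A: }T=(\delta,\delta,2\delta,\delta),\qquad\text{stage B: }T=(\delta,\delta,\delta/2,\delta).
\]
Each stage is followed by a smooth monotone transition of length $\ell/\delta$ to the rates of the next stage. We use one fixed interpolating function, and keep constant the rates that do not change. If $\ell=\ell(\varepsilon)$ is large enough, all the stated conditions on the rates hold.

\paragraph{Failure of convergence.}
Fix an interior solution. We have $\ip{x-\bar p}{r(x)}=\ip{x-\bar p}{r(\bar p)}\le0$, and $(x_k-\bar p_k)\cdot\ln x_k\ge\KL(\bar p_k\|x_k)-\ln2$. Thus \eqref{eq:kl} gives
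\[
\frac{d}{dt}D(\bar p\|x)\le-\Tm\big(D(\bar p\|x)-8\ln2\big).
\]
It follows that $z_1$ and $z_3$ are bounded. Choose $M$ such that $Y=z_1-z_3$ satisfies $|Y|\le M$ at all times.

Suppose that $\operatorname{dist}(x(t),\NE)\to0$. Then $s_1\le\frac14+o(1)$, $s_3=\frac12-s_1+o(1)$, and eventually $z_4\le0$. Moreover, $Y=\psi(s_1)+o(1)$, where
\[
\psi(s)=\ln\frac{s}{1-s}-\ln\frac{1/2-s}{1/2+s}
\]
is increasing and satisfies $\psi(0.2)<-\frac12<\psi(0.21)$ and $\psi(\frac14)=0$. In particular, $Y\le o(1)$. Consider block $n$, with $n$ large.

In stage A, $\dot Y=-s_4-\delta(Y-z_3)$. Whenever $Y\ge-\frac12$, we have $s_1>0.2$, so $z_3\le\ln(3/7)+o(1)<-0.8$ and $\dot Y\le-0.3\delta$. Thus $Y\le-\frac12$ from time $5/\delta$ after the start of the stage until its end. During that period $s_1\le0.21$, so $\dot z_4\le-0.04-\delta z_4$. At the end of stage A we therefore have $\delta z_4\le-0.03$.

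Let $\ell'=\ell+4M+1$, and consider the next $\ell'/\delta$ units of time. Throughout them, $T_4=\delta$ and $\dot z_4\le o(1)-\delta z_4$. Hence $\delta z_4\le-0.03e^{-\ell'}+o(1)$, which gives $s_4=o(\delta)$. The last $(4M+1)/\delta$ of these units lie in stage B, where
\[
\dot Y=-s_4-\tfrac\delta2(Y+z_1)\ge\tfrac\delta2\big(\ln3-o(1)\big)\ge\tfrac\delta2 .
\]
So $Y$ increases by more than $2M$, contradicting $|Y|\le M$. \qed

\subsection{Proofs of Theorems~\ref{thm:bandit} and~\ref{thm:proper}}\label{app:bandit}

Below, $C$ and $c$ denote positive deterministic constants that may change from line to line. They depend only on the game, the constants in the algorithm and the schedules, and $Q(1)$. All rates are at most $K$, and $\rho\in[0,1/2]$.

Let $\Pi_k(\rho)$ be the convex hull of the permutations of $\pi(\rho)$. For a vector $G$ of independent standard Gumbel variables, put
\[
\varphi_{T,\rho}(Q)=\E\max_{v\in\Pi_k(\rho)}v\cdot(Q+TG).
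\]

\begin{lemma}\label{lem:choice}
\begin{enumerate}[label=(\alph*),nosep]
\item The function $\varphi_{T,\rho}$ is convex. Its gradient is $L_{T,\rho}$, which is $(C/T)$-Lipschitz and takes values in $\Pi_k(\rho)$.
\item With $\eta=|\ln T-\ln T'|+|\rho-\rho'|$, we have
\[
\|L_{T,\rho}(Q)-L_{T',\rho'}(Q)\|\le C\eta,\qquad|\varphi_{T,\rho}(Q)-\varphi_{T',\rho'}(Q)|\le C(1+\|Q\|)\eta.
\]
\item $\max_{v\in\Pi_k(\rho)}v\cdot Q-L_{T,\rho}(Q)\cdot Q\le CT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost surely the maximizer is unique, and it assigns $\pi_h(\rho)$ to the $h$-th largest coordinate of $Q+TG$. The variables $\exp(-Q_i/T-G_i)$ are independent exponentials with rates $e^{Q_i/T}$. By memorylessness, the resulting order has the law used to define $L_{T,\rho}$. Thus $\nabla\varphi_{T,\rho}$, which is the expected maximizer, equals $L_{T,\rho}$. Part (c) follows because the perturbation changes each objective value by at most $T\|G\|_\infty$.

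Each coordinate of $L_{T,\rho}$ is a finite sum of terms $\pi_h(\rho)$ times a product of Boltzmann probabilities on subsets of $S_k$. A Boltzmann distribution $\sigma$ satisfies $\|\nabla_Q\sigma_i\|\le C/T$, and $\partial\sigma_i/\partial\ln T=-\sigma_i(\ln\sigma_i+H(\sigma))$ is uniformly bounded. Also, $\pi$ is Lipschitz. This proves both bounds on $L$. The bound on $\varphi$ follows by writing it as the expected inner product of $\pi(\rho)$ with the decreasingly sorted vector $Q+TG$.
\end{proof}

Let $B(Q,Q')=\varphi(Q)-\varphi(Q')-\nabla\varphi(Q')\cdot(Q-Q')$ be the Bregman divergence of $\varphi=\varphi_{T,\rho}$. The standard inequalities for convex functions with Lipschitz gradient \cite[Theorem 2.1.5]{Nes04} give
\begin{equation}\label{eq:breg}
cT\|L_{T,\rho}(Q)-L_{T,\rho}(Q')\|^2\le B(Q,Q')\le(C/T)\|Q-Q'\|^2 .
\end{equation}
Note also that $B(Q,Q')+B(Q',Q)=(L_{T,\rho}(Q)-L_{T,\rho}(Q'))\cdot(Q-Q')$.

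\begin{lemma}\label{lem:fixed}
There is a unique profile $q=q(T,\rho)$ with $q_k=L_{T_k,\rho}(r_k(q))$ for all $k$. If $\eta=\max_k|\ln T_k-\ln T_k'|+|\rho-\rho'|$, then $\|q(T,\rho)-q(T',\rho')\|\le C\eta/\Tm$.
\end{lemma}

\begin{proof}
Existence follows from Brouwer's theorem. Let $q$ and $q'$ be fixed points for the two sets of parameters, and put $q''_k=L_{T_k,\rho}(r_k(q'))$. Then $\|q'-q''\|\le C\eta$. By \eqref{eq:breg} and Lemma~\ref{lem:basic}(a),
\[
c\Tm\|q-q''\|^2\le\ip{q-q''}{r(q)-r(q')}=\ip{q'-q''}{r(q)-r(q')}\le C\eta\big(\|q-q''\|+\eta\big).
\]
This gives the bound. Taking $\eta=0$ gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:stoch}
Assume \eqref{eq:sched} and $|\rho(t+1)-\rho(t)|\le K/t$, and let $q(t)=q(T(t),\rho(t))$. Then, almost surely, $\|x(t)-q(t)\|^2=O(t^{\beta-1/5}\ln t)$.
\end{lemma}

\begin{proof}
Put $\alpha_t=t^{-3/5}$, and let $\E_t$ denote expectation given the history before round $t$. The coefficient in \eqref{eq:alg} is at most $|S_k|t^{-2/5}$. After finitely many rounds, each update is therefore a convex combination of the old entry and a payoff. Hence $\|Q(t)\|\le C$ for all $t$. Write $Q_k(t+1)=Q_k(t)+\lambda_k\alpha_t\delta_k$, and let $\delta=(\delta_k)_k$. Then
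\[
\E_t\delta=r(\tilde x)-Q,\qquad\|\delta\|\le Ct^{1/5},\qquad\E_t\|\delta\|^2\le Ct^{1/5}.
\]
Let $B_{k,t}$ be the Bregman divergence of $\varphi_{T_k(t),\rho(t)}$, and define
\[
F_t(Q)=\sum\nolimits_k\frac{w_k}{\lambda_k}B_{k,t}\big(Q_k,r_k(q(t))\big),\qquad W_t=F_t(Q(t)).
\]

\emph{One step.} The gradient of the $k$-th divergence at $Q_k(t)$ is $x_k-q_k$. By \eqref{eq:breg},
\[
F_t(Q(t+1))\le W_t+\alpha_t\ip{x-q}{\delta}+C\alpha_t\chi_t,\qquad\chi_t=\alpha_tt^{\beta}\|\delta\|^2 .
\]
Since $\beta<1/5$, we have $0\le\chi_t\le C$ and $\E_t\chi_t\le Ct^{-1/5}$. Let $\lambda=\min_k\lambda_k$. By Lemma~\ref{lem:basic}(a),
\[
\ip{x-q}{r(x)-Q}=-\ip{x-q}{Q-r(q)}\le-\sum\nolimits_kw_kB_{k,t}(Q_k,r_k(q))\le-\lambda W_t .
\]
Replacing $r(x)$ by $r(\tilde x)$ costs at most $Ct^{-1/5}$. Each $\varphi$ is $1$-Lipschitz, so Lemmas~\ref{lem:choice}(b) and~\ref{lem:fixed} give, at $Q=Q(t+1)$,
\[
|F_{t+1}(Q)-F_t(Q)|\le C\big(t^{-1}+\|q(t+1)-q(t)\|\big)\le Ct^{\beta-1}\le C\alpha_tt^{-1/5}.
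\]
Together these estimates yield
\begin{equation}\label{eq:rec}
W_{t+1}\le(1-\lambda\alpha_t)W_t+\alpha_t\big(\xi_t+Ct^{-1/5}\big),
\end{equation}
where $\xi_t=\ip{x-q}{\delta-\E_t\delta}+C(\chi_t-\E_t\chi_t)$. This is a martingale difference with $|\xi_t|\le Ct^{1/5}$ and $\E_t\xi_t^2\le Ct^{1/5}$.

\emph{Summation.} Let $\omega_{s,t}=\alpha_s\prod_{u=s+1}^t(1-\lambda\alpha_u)$. Then $\sum_{s\le t}\omega_{s,t}\le1/\lambda$. For $s\le t/2$, we have $\omega_{s,t}\le\exp(-ct^{2/5})$, and for all $s\le t$, we have $\omega_{s,t}\le Ct^{-3/5}$. Unrolling \eqref{eq:rec} gives
\[
W_{t+1}\le Ct^{-1/5}+\sum\nolimits_{s\le t}\omega_{s,t}\xi_s .
\]
For fixed $t$, the last sum is a martingale whose increments and total conditional variance are both at most $Ct^{-2/5}$. Freedman's inequality \cite{Fre75} states that a martingale starting at zero, with increments at most $b$ and total conditional variance at most $v$, exceeds $y$ with probability at most $\exp(-y^2/(2v+2by))$. Our sum thus exceeds $t^{-1/5}\ln t$ with probability at most $\exp(-c\ln^2t)$. By Borel--Cantelli, $W_t=O(t^{-1/5}\ln t)$ almost surely. Finally, \eqref{eq:breg} gives $\|x(t)-q(t)\|^2\le Ct^\beta W_t$.
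\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bandit}]
Since $q(T,0)$ is the QRE $q(T)$, the theorem follows from Lemma~\ref{lem:stoch}, Theorem~\ref{thm:main}(i) and $\tilde x(t)-x(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
The schedules satisfy the hypotheses of Lemma~\ref{lem:stoch} with $\beta=\max_k\beta_k$. Extend them to real $t$ by the same formulas. The map $L$ is a rational function of $\rho$ and the $e^{Q_i/T}$, so Lemma~\ref{lem:fixed} shows that $q(t)=q(T(t),\rho(t))$ is definable in $\R_{\exp}$. By \eqref{eq:omin}, it converges to a point $p^\circ$. By Lemma~\ref{lem:stoch}, $x(t)$ and $\tilde x(t)$ converge to $p^\circ$ almost surely. It remains to show that $p^\circ$ is proper.

For $\rho\in(0,1/2]$ and $x\in\Pi(\rho)=\prod_k\Pi_k(\rho)$, put
\[
\Lambda(x,\rho)=\sum\nolimits_k\Big(\max_{v\in\Pi_k(\rho)}v\cdot r_k(x)-x_k\cdot r_k(x)\Big)\ge0 .
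\]
If $\Lambda(x,\rho)=0$, then each $x_k$ is a convex combination of vertices $v$ that maximize $v\cdot r_k(x)$. For such a vertex, $r_i(x)<r_j(x)$ implies $v_i\le\rho v_j$, since otherwise exchanging the two entries would improve it. All vertices are fully mixed, so $x$ is $\rho$-proper.

Suppose that $p^\circ$ is not proper. Then there is a closed ball $U$ around $p^\circ$ that contains no $\rho$-proper profile for any sufficiently small $\rho$. For small $\rho$, the compact set $U\cap\Pi(\rho)$ is nonempty, because it contains $q(t)$ when $\rho=\rho(t)$. Therefore
\[
h(\rho)=\min\{\Lambda(x,\rho):x\in U\cap\Pi(\rho)\}>0 .
\]
The function $1/h$ is semialgebraic, and semialgebraic functions of one variable grow at most polynomially \cite[Section 2.6]{Boc98}. Hence there is $M$ such that $h(\rho)\ge\rho^M$ for all small $\rho$. Lemma~\ref{lem:choice}(c) now gives, for all large $t$,
\[
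\big(\ln(t+8)\big)^{-M}\le\Lambda(q(t),\rho(t))\le C\max_kT_k(t)\le Ct^{-\min_k\beta_k}.
\]
This is impossible, so $p^\circ$ is proper.
\end{proof}

\end{document}
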